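\documentclass[aps,prx,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\tq}{\tilde q}
\newcommand{\teq}{\tau_{\mathrm{eq}}}
\newcommand{\lmf}{\lambda_{\mathrm{MF}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

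\title{The equilibration time on the microcanonical surface of the discrete nonlinear Schr\"odinger equation: Exact asymptotics at every energy density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Above the energy density $\eps_c=2$, the microcanonical measure of the discrete nonlinear Schr\"odinger equation puts a finite fraction of the energy on one of the $N$ sites. Arezzo and Scardicchio showed that Brownian motion on the microcanonical surface then equilibrates in a time $\teq=e^{\Theta(\sqrt N)}$, and conjectured that $\ln\teq/\sqrt N\to(\sqrt2-1)\sqrt{\eps-2}$. We prove this conjecture, and we determine $\teq=2/\lambda_1$ up to a factor $1+o(1)$ for every fixed $\eps>1$. For $\eps>2$ the spectral gap $\lambda_1$ obeys an Eyring--Kramers law with a prefactor of order $N^{3/4}$. It has multiplicity $N-1$, and all other modes relax in polynomial time. For $1<\eps\le2$, $\lambda_1$ converges to the gap of a single independent site. In particular $\lambda_1\to1/4$ at $\eps=\eps_c$, where only a stretched-exponential lower bound was known. The proof uses paths that resample the sites one at a time for $\eps>2$, and a componentwise Bochner--Reilly argument for $\eps\le2$.
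\end{abstract}

\maketitle

\section{Introduction}

Equilibrium statistical mechanics often suggests how long a system takes to equilibrate. One finds the narrowest passage between the regions that carry the measure and applies the rate formula of Eyring and Kramers to it. This presupposes that nothing slower happens inside the regions. For a diffusion in a fixed finite-dimensional landscape at low temperature, the assumption is well understood \cite{BEGK,BGK,MS}. When the barrier is entropic and the large parameter is the dimension, it has to be checked model by model. The check must include very unlikely configurations, since a trap of arbitrarily small volume can determine the spectral gap.

The discrete nonlinear Schr\"odinger equation (DNLSE) has a barrier of this kind. It conserves mass and energy, and at high energy density the excess energy condenses on one site \cite{RCKG,Rumpf,Chatterjee,GILM}. Stochastic dynamics with the same two conservation laws have been used to study the resulting slow relaxation \cite{IPP,ABPSV}. Here we consider Brownian motion on the microcanonical surface.

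Our starting point is the work of Arezzo and Scardicchio \cite{AS}. They proved that the relaxation time is bounded in the fluid phase and stretched exponential in the condensed phase. Their upper and lower bounds do not match in either phase, nor at the transition. They also predicted the true asymptotics, from simulations in the fluid phase and from a heuristic rate computation in the condensed phase. We prove both predictions. Condensate motion has been analysed rigorously in zero-range processes \cite{BL,AGL}, where there is a single conservation law and the time scales are polynomial.

Section~\ref{sec:model} states the results, and Section~\ref{sec:geometry} develops the geometry we need. The upper bounds on the gap are in Section~\ref{sec:upper}. The matching lower bounds are proved in Section~\ref{sec:bochner} for $\eps\le2$, and in Sections~\ref{sec:chamber}--\ref{sec:completion} for $\eps>2$. The appendices contain the proofs of three auxiliary lemmas.

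\section{The model and the results}\label{sec:model}

In terms of the occupations $q_i=|\psi_i|^2$, and with the hopping energy neglected, the microcanonical surface of the DNLSE is
\[
M=M_{N,\eps}=\Big\{q\in[0,\infty)^N:\ \sum_iq_i=N,\ \sum_iq_i^2=N\eps\Big\}.
\]
We give it the metric induced by $\R^N$, with gradient $\nabla$ and normalised area $\mu$. Reflected Brownian motion on $M$ has generator $\frac12\Delta_M$ and relaxation time $\teq=2/\lambda_1$, where
\begin{equation}\label{eq:gap}
\lambda_1=\lambda_1(N,\eps)=\inf_{f\in H^1(M)}\frac{\cE(f)}{\Var_\mu f},\qquad \cE(f)=\int_M|\nabla f|^2\,d\mu .
\end{equation}

For $1<\eps\le2$ there is a unique probability density $p(x)\propto e^{-\eta x-\beta x^2}$ on $[0,\infty)$ with first moment $1$ and second moment $\eps$ \cite[Theorem~1.1]{Chatterjee}. The one-site, or mean-field, gap is
\begin{equation}\label{eq:lmf}
\lmf(\eps)=\inf_\varphi\frac{\int_0^\infty\varphi'^2\,p\,dx}{\Var_p\varphi}.
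\end{equation}
For $\eps<2$ one has $\beta>0$, and $\lmf$ is given by a zero of a parabolic cylinder function. For $\eps=2$ one has $p=e^{-x}$ and $\lmf=1/4$ \cite[Sec.~IV]{AS}.

For $\eps>2$ we set
\begin{equation}\label{eq:Lambda}
\begin{gathered}
a=\sqrt{\eps-2},\qquad b=(\sqrt2-1)a,\qquad c_*=2+\frac{a^2}2-\frac1{2a^2},\\
\Lambda_N=\frac{N^{3/4}}{\sqrt{\sqrt2\,\pi a}}\;e^{-b\sqrt N-c_*}.
\end{gathered}
\end{equation}
The bounds of \cite{AS}, which to our knowledge are the best available, read as follows for large $N$:
\begin{align*}
\frac{(2-\eps)^2}{100(\eps-1)}&\le\lambda_1\le\lmf(\eps)+o(1)&&(1<\eps<2),\\
cN^{-4}e^{-16N^{1/3}}&\le\lambda_1&&(\eps=2),\\
e^{-a\sqrt N-O(N^{1/4})}&\le\lambda_1\le e^{-b\sqrt N+O(\ln N)}&&(\eps>2).
\end{align*}
We replace each line by an asymptotic equality.

\begin{theorem}[condensed phase]\label{thm:cond}
Fix $\eps>2$ and let $N\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
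\item $\lambda_1(N,\eps)=(1+o(1))\Lambda_N$. In particular $\ln\teq/\sqrt N\to(\sqrt2-1)\sqrt{\eps-2}$.
\item For large $N$, $\lambda_1$ is a Neumann eigenvalue of $-\Delta_M$ of multiplicity exactly $N-1$. The rest of the nonzero spectrum lies in $[N^{-7},\infty)$.
\item For the stationary Brownian motion, the probability that the largest occupation is at the same site at times $0$ and $t$ equals $e^{-t/\teq}+o(1)$, uniformly in $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[fluid phase and critical point]\label{thm:fluid}
For fixed $1<\eps\le2$,
\[
\lim_{N\to\infty}\lambda_1(N,\eps)=\lmf(\eps).
\]
In particular $\lambda_1(N,2)\to1/4$.
\end{theorem}

The expression $\Lambda_N$, including the constant $c_*$, is due to \cite[Remark~IV.5]{AS}. It is derived there heuristically, under the assumption that each chamber (the region in which a given site carries the condensate) equilibrates quickly. The main step towards Theorem~\ref{thm:cond} is to prove a form of that assumption, Proposition~\ref{prop:chamber}.

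Several of our tools are borrowed. Splitting the variance into fluctuations within wells and differences between wells is standard; see \cite{MS}. So is bounding a capacity from below along one-dimensional fibres \cite{BEGK}. Proposition~\ref{prop:chamber} uses canonical paths \cite{JS}, with the coordinates changed in an order that keeps partial sums balanced. Morris and Sinclair used such orders for the knapsack problem \cite{MorrisSinclair}.

For Theorem~\ref{thm:fluid} we take from \cite{AS} the Bochner--Reilly framework and the idea of a vector field normalised to have constant flux through the faces. We improve on it by using a different field for each Cartesian component of the gradient. This is related to the diagonal weights used on convex bodies in \cite{BJ}, and to the one-dimensional variational formula of \cite{CW}.

\section{Geometry of the microcanonical surface}\label{sec:geometry}

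Throughout, $N$ is large. The constants $c,C>0$ may depend on $\eps$ and on fixed auxiliary choices, but not on $N$.

\subsection{The surface and its cells}

The surface $M$ is a domain in a round $(N-2)$-sphere of radius $R$, where $R^2=N(\eps-1)$. It is bounded by the faces $F_j=\{q_j=0\}$. Write $\avg\psi=\frac1N\sum_j\psi(q_j)$. Direct computation \cite[Lemma~III.1]{AS} gives
\begin{equation}\label{eq:calc}
\langle\nabla q_i,\nabla q_j\rangle=\delta_{ij}-\frac1N-\frac{(q_i-1)(q_j-1)}{R^2},\qquad
\nabla^2q_i=-\frac{q_i-1}{R^2}\,\mathrm{Id}.
\end{equation}
We put $\gamma(x)=1-1/N-(x-1)^2/R^2$, so that $|\nabla q_i|^2=\gamma(q_i)\le1$.

If $N/\eps\notin\Z$, then $M$ is a compact connected domain with smooth corners. Otherwise this fails only at the finitely many points with all $q_j\in\{0,\eps\}$ \cite[Proposition~V.3]{AS}. In both cases, restrictions of smooth functions on the sphere are dense in $H^1(M)$ \cite[Sec.~VII]{AS}. It therefore suffices to prove Poincar\'e inequalities for such functions.

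We use two static results of Chatterjee \cite[Theorems~1.1 and~1.2]{Chatterjee}. For $1<\eps\le2$, the law of $q_1$ under $\mu$ converges weakly to $p$. For $\eps>2$, the largest and second largest occupations, divided by $\sqrt N$, converge in probability to $a$ and $0$.

The cell, or chamber, $A_i$ is the set of interior points of $M$ at which $q_i$ is the strict maximum. The cells partition $M$ up to a null set, and $\mu(A_i)=1/N$. On $A_i$ we have $q_i>\eps$, because $N\eps=\sum_jq_j^2<Nq_i$. The following lemma, a variant of \cite[Sec.~VI\,C]{AS}, will dispose of the part of a cell where the maximum is bounded.

\begin{lemma}[the bottom of a cell]\label{lem:layer}
Fix $K>\eps$. For smooth $g$,
\[
\int_{A_1\cap\{q_1<K\}}g^2\,d\mu\le C_K\int_{A_1\cap\{K\le q_1\le K+1\}}g^2\,d\mu+C_K\int_{A_1}|\nabla g|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Write $q_1=t$ and $(q_j)_{j\ge2}=c(t)\one+\rho(t)\omega$, where $\omega\perp\one$ is a unit vector,
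\[
c(t)=\frac{N-t}{N-1},\qquad \rho(t)^2=R^2-\frac{N(t-1)^2}{N-1}.
\]
For $t>\eps$, both $c$ and $\rho$ decrease, while $c/\rho$ increases. Increasing $t$ at fixed $\omega$ therefore keeps all coordinates positive and lowers $\max_{j\ge2}q_j$, so the point stays in $A_1$.

These curves have speed $\gamma(t)^{-1/2}$, and the area element is $\rho^{N-3}\gamma^{-1/2}dt\,d\omega$. On $[\eps,K+1]$ the speed is bounded, and the density varies by a factor at most $C_K$. For $t<K\le t'\le K+1$,
\[
g(t,\omega)^2\le2g(t',\omega)^2+C_K\int_t^{K+1}|\nabla g(t'',\omega)|^2dt'' .
\]
Average over $t'$ and integrate over $A_1\cap\{q_1<K\}$.
\end{proof}

\subsection{The cone over the surface}\label{sec:cone}

In this subsection and the next, $\eps>2$. We remove the mass constraint by randomising the scale, as is commonly done for $\ell_p$ spheres \cite{SZ}. We then solve the energy constraint for the large occupations.

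Put $\kappa=\eps/N$ and $Q=\sum_i\tq_i$. The cone over $M$ is
\[
\Gamma=\{\tq=sq:\ s>0,\ q\in M\}=\{\tq\in[0,\infty)^N\setminus\{0\}:\ |\tq|^2=\kappa Q^2\},\qquad s=Q/N.
\]
A function $f$ on $M$, and likewise the function $|\nabla f|$, is extended to $\Gamma$ as a constant along rays. Since $|q|$ is constant on $M$, the rays are orthogonal to $M$. Along any curve in $\Gamma$ we thus have
\begin{equation}\label{eq:speed}
|\dot f|\le s^{-1}|\nabla f|\,|\dot{\tq}| .
\end{equation}
For $k=1,2$ define
\[
\nu_k=e^{-(1-k\kappa)Q}\,\delta\big(|\tq|^2-\kappa Q^2\big)\,d\tq,\qquad Z_k=\nu_k(\Gamma).
\]
By homogeneity, $\nu_k=c_N\,s^{N-3}e^{-(N-k\eps)s}\,ds\,\mu(dq)$, with $c_N$ independent of $k$. Hence, under $\nu_k/Z_k$, the point $q$ has law $\mu$, the scale $s$ is independent of $q$, and $\sqrt N(s-1)$ is asymptotically standard normal. Moreover
\begin{equation}\label{eq:Zratio}
\frac{Z_2}{Z_1}=\Big(\frac{N-\eps}{N-2\eps}\Big)^{N-2}\longrightarrow e^\eps .
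\end{equation}

Let $\PP$ and $\E$ refer to independent $\mathrm{Exp}(1)$ coordinates, whose number will be clear from the context. For a vector $y$ put
\[
S(y)=\sum_jy_j,\qquad H(y)=\sum_jh(y_j),\qquad h(x)=x^2-2\eps x+2\eps-2 .
\]
Then $\E h=0$ and $\E h^2=4(a^4+1)$. For $y\in[0,\infty)^{N-k}$ define
\begin{equation}\label{eq:r}
\begin{aligned}
r_k^2&=\kappa S^2-(1-k\kappa)|y|^2\\
&=a^2N-H-2k(\eps-1)+\kappa(S-N)^2+k\kappa|y|^2 ,
\end{aligned}
\end{equation}
and let $r_k$ be the positive root where $r_k^2>0$. From the two expressions we get
\begin{align}
r_k^2&\ge a^2N-H-2k\eps&&\text{always},\label{eq:rlow}\\
r_k^2&\le a^2N-H+C_B&&\text{if $r_k^2>0$ and $|S-N|\le B\sqrt N$}.\label{eq:rup}
\end{align}

\begin{lemma}[two charts]\label{lem:charts}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The coordinates $y=(\tq_2,\dots,\tq_N)$ map $\Gamma\cap\{q_1>\eps\}$ bijectively onto $\{r_1^2>0\}$. There
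\[
\tq_1=r_1+\eps s,\qquad s=\frac{S+r_1}{N-\eps},\qquad
\frac{\partial\tq_1}{\partial y_j}=-\frac{y_j-\eps s}{r_1},\qquad
\nu_1=\frac{e^{-r_1}}{2r_1}\,\PP(dy).
\]
\item On $\Gamma\cap\{q_1+q_2>2\eps\}$ one can use the coordinates $\tau=\tq_1-\tq_2$ and $y=(\tq_3,\dots,\tq_N)$. With $w=\big(2r_2^2-(1-2\kappa)\tau^2\big)^{1/2}$,
\[
\tq_1+\tq_2=w+2\eps s,\qquad s=\frac{S+w}{N-2\eps},\qquad
\nu_2=\frac{e^{-w}}{2w}\,d\tau\,\PP(dy).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The constraint $|\tq|^2-\kappa Q^2=0$ is quadratic in $\tq_1$ and is equivalent to $(\tq_1-\kappa Q)^2=r_1^2$. Note that $\kappa Q=\eps s$. The derivative of the constraint in $\tq_j$ is $2(\tq_j-\eps s)$, which equals $2r_1$ for $j=1$. Finally, $(1-\kappa)Q=S+r_1$.

(2) With $\sigma=\tq_1+\tq_2$, the constraint is $\frac12(\sigma^2+\tau^2)+|y|^2-\kappa(\sigma+S)^2=0$. This is equivalent to $(\sigma-2\kappa Q)^2=w^2$. Its derivative in $\sigma$ is $w$. Also $d\tq_1d\tq_2=\frac12d\sigma\,d\tau$ and $(1-2\kappa)Q=S+w$.
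\end{proof}

\subsection{Areas}

Areas are now expectations over independent variables. The weight $e^{-r_1}$ favours large values of $H$, and the next lemma shows that this effect is bounded as long as no coordinate is much larger than $r_1$. Its proof, in Appendix~\ref{app:tail}, is a truncated Chernoff bound of the kind used in \cite{Nagaev} and in the tilted bound of \cite{AS}. We will need it for blocks of sites of every size.

\begin{lemma}[truncated bound]\label{lem:tail}
Let $B\ge1$, $u>0$ and $0\le k\le Bu^2$. Let $r\ge0$ be a function on a set $\cG\subset[0,\infty)^k$, on which $r^2\ge u^2-H-B$ and $y_j\le r+B$ for all $j$. Then
\[
\PP\big(\cG\cap\{r\le u-x\}\big)\le Ce^{-7x/4}\quad(x\ge0),\qquad \E[e^{-r};\cG]\le Ce^{-u},
\]
where $C$ depends only on $\eps$ and $B$.
\end{lemma}

For $k=1,2$ put
\[
G_k=a\sqrt N-r_k,\qquad \cG_k=\{r_k^2>0,\ \max_jy_j\le r_k+2\eps\},\qquad v=a^2+a^{-2}.
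\]
By \eqref{eq:r} and the central limit theorem, $\PP(\cG_k)\to1$, and $G_k$ converges in law to a centred Gaussian of variance $v$. By \eqref{eq:rlow} and Lemma~\ref{lem:tail},
\begin{equation}\label{eq:ui}
\PP\big(\cG_k\cap\{G_k\ge x\}\big)\le Ce^{-7x/4}.
\end{equation}
Since $\sqrt2<7/4$, the variables $e^{G_1}\one_{\cG_1}$ and $e^{\sqrt2G_2}\one_{\cG_2}$ are uniformly integrable.

\begin{proposition}[normalisation]\label{prop:total}
For fixed $\eps>2$,
\[
Z_1=(1+o(1))\frac{\sqrt N}{2a}\,e^{-a\sqrt N+v/2},\qquad
\mu\big(\max_iq_i\le a\sqrt N/4\big)\le e^{-a\sqrt N/2}.
\]
\end{proposition}

\begin{proof}
For $D\subset A_1$ let $\tilde D=\{q\in D,\ |s-1|\le N^{-1/3}\}$. In the first chart $\tilde D\subset\cG_1$, and $r_1=s(q_1-\eps)$. By the independence of $s$ and $q$,
\[
(1-o(1))\,Z_1\mu(D)=e^{-a\sqrt N}\,\E\Big[\frac{e^{G_1}}{2r_1};\tilde D\Big].
\]
For $D=A_1\cap\{q_1>a\sqrt N/4\}$ we have $\PP(\tilde D)\to1$, and $\sqrt N/r_1$ is bounded on $\tilde D$. By uniform integrability, the expectation is $(1+o(1))e^{v/2}/(2a\sqrt N)$.

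For $D=A_1\cap\{2\eps\le q_1\le a\sqrt N/4\}$ we have $2r_1\ge1$ and $G_1\ge0.7\,a\sqrt N$ on $\tilde D$. By \eqref{eq:ui}, the expectation is at most $Ce^{-0.525\,a\sqrt N}$. Lemma~\ref{lem:layer} with $g=1$ shows that $A_1\cap\{q_1<2\eps\}$ has measure at most $C\mu(D)$.

The three measures add up to $1/N$, and both claims follow.
\end{proof}

The passage between two chambers will enter through
\[
w_0=a\sqrt{2N},\qquad \Theta_N=\frac{e^{v-w_0}}{2w_0Z_2}.
\]
Since $\eps-v/2=c_*$, Proposition~\ref{prop:total} and \eqref{eq:Zratio} give
\begin{equation}\label{eq:Theta}
\Theta_N=(1+o(1))\frac{e^{-b\sqrt N-c_*}}{\sqrt2\,N},\qquad
\Lambda_N=(1+o(1))\frac{N^2\Theta_N}{\sqrt{\pi w_0/2}} .
\end{equation}

\section{\texorpdfstring{Upper bound on $\lambda_1$}{Upper bound on lambda1}}\label{sec:upper}

\subsection{\texorpdfstring{The fluid phase and the critical point: $\eps\le2$}{The fluid phase and the critical point}}

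Here the one-site trial functions of \cite{AS} are enough. If $\varphi$ is smooth and $\varphi'$ has compact support in $[0,\infty)$, then $\lambda_1\le\int\varphi'(q_1)^2d\mu/\Var_\mu\varphi(q_1)$. The law of $q_1$ converges to $p$, and such $\varphi$ are dense in $H^1(p)$. Therefore
\begin{equation}\label{eq:upperfluid}
\limsup_{N\to\infty}\lambda_1(N,\eps)\le\lmf(\eps),\qquad1<\eps\le2 .
\end{equation}

\subsection{\texorpdfstring{The condensed phase: $\eps>2$}{The condensed phase}}

To obtain the right constant we compare site $1$ with the largest of the other sites.

\begin{proposition}\label{prop:upper}
For fixed $\eps>2$, $\lambda_1\le(1+o(1))\Lambda_N$.
\end{proposition}

\begin{proof}
Let $\Phi$ be smooth and nondecreasing from $0$ to $1$, with $\Phi'$ of compact support. Take the Lipschitz function
\[
f(q)=\Phi\Big(\frac{q_1-\max_{j\ge2}q_j}{\sqrt{w_0}}\Big).
\]

\emph{Variance.} By Chatterjee's theorem, $f=\one_{A_1}$ outside a permutation-invariant set of measure $o(1)$. So the mean of $f$ over $A_1$ tends to $1$, and its mean over $M$ tends to $0$. Restricting the variance integral to $A_1$ gives $\Var_\mu f\ge(1-o(1))/N$.

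\emph{Dirichlet energy.} Let $D=\{q_2=\max_{j\ge2}q_j,\ \max_iq_i>a\sqrt N/4\}$. By symmetry, Proposition~\ref{prop:total} and $|\nabla(q_1-q_2)|^2\le2$,
\[
\cE(f)\le\frac{2N}{w_0}\,I+Ce^{-a\sqrt N/2},\qquad I=\int_D\Phi'\Big(\frac{q_1-q_2}{\sqrt{w_0}}\Big)^2d\mu .
\]
We lift $I$ to $\tilde D=\{q\in D,\ |s-1|\le N^{-1/3}\}$ with the measure $\nu_2/Z_2$. Where the integrand is nonzero, $|\tau|\le CN^{1/4}$ and $\tq_1,\tq_2\ge a\sqrt N/5$. The second chart therefore applies, $w\ge a\sqrt N/3$, and
\[
\max_jy_j\le\tq_2\le w/2+CN^{1/4}\le w/\sqrt2\le r_2 .
\]
In particular $y\in\cG_2$. Substituting $\tau=x\sqrt{w_0}$,
\[
I=(1+o(1))\,\Theta_N\sqrt{w_0}\int_\R e^{-v}\,\E\Big[\Phi'(x/s)^2\,\frac{w_0}w\,e^{w_0-w};\ (\tau,y)\in\tilde D\Big]dx .
\]
Here
\[
w_0-w=\sqrt2\,G_2+\frac{(1-2\kappa)w_0x^2}{\sqrt2\,r_2+w}.
\]
The variable under the expectation thus vanishes for $|x|>C$ and is at most $Ce^{\sqrt2G_2}\one_{\cG_2}$. For fixed $x$, the condition $(\tau,y)\in\tilde D$ has probability tending to $1$. Also $s\to1$, $w/w_0\to1$ and $w_0-w-\sqrt2G_2\to x^2/2$ in probability. Uniform integrability and dominated convergence give
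\[
I=(1+o(1))\,\Theta_N\sqrt{w_0}\int_\R\Phi'(x)^2e^{x^2/2}dx .
\]
The infimum of the last integral over $\Phi$ is $1/\sqrt{2\pi}$, approached by truncating the Gaussian distribution function. Since $b<a/2$, the term $Ce^{-a\sqrt N/2}$ is negligible. Hence $\lambda_1\le(1+o(1))\,2N^2\Theta_N/\sqrt{2\pi w_0}$, and \eqref{eq:Theta} concludes the proof.
\end{proof}

\section{\texorpdfstring{Lower bound for $\eps\le2$: a componentwise Bochner criterion}{Lower bound for eps<=2: a componentwise Bochner criterion}}\label{sec:bochner}

Fix $\eps_0\in(1,2]$. In this section $p,\eta,\beta$ and $\lmf$ refer to $\eps_0$. We show that $\liminf_N\lambda_1(N,\eps_0)\ge\lmf$.

After rescaling $M$ to the unit sphere, the Rayleigh quotient of a fixed smooth function is continuous in $\eps$. So $\lambda_1(N,\cdot)$ is upper semicontinuous. As in \cite[Sec.~VII]{AS}, this lets us avoid the exceptional energies. It suffices to prove the bound on $M=M_{N,\eps}$ for every sequence $\eps=\eps_N$ with
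\[
\eps_N\le\eps_0,\qquad\eps_N\to\eps_0,\qquad N/\eps_N\notin\Z .
\]

\subsection{The criterion}

Let $\mu_j$ be the surface measure of $F_j$, divided by $|\nabla q_j|$ and by the area of $M$. The divergence theorem then reads $\int\dv X\,d\mu=-\sum_j\int\langle X,\nabla q_j\rangle\,d\mu_j$. Define
\[
\cQ(g)=\int_M\Big(|\nabla g|^2+\frac{N-4}{R^2}\,g^2\Big)d\mu-\frac1{R^2}\sum_j\int_{F_j}g^2\,d\mu_j .
\]

\begin{proposition}[componentwise criterion]\label{prop:criterion}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\cQ(g)\ge\lambda\int g^2d\mu$ for all $g\in H^1(M)$ vanishing on $F_1$, then $\lambda_1\ge\lambda$.
\item Let $g\in H^1(M)$ vanish on $F_1$. Suppose that a Lipschitz vector field $X$ on $M$ satisfies, on the support of $g$,
\begin{align}
\langle X,\nabla q_j\rangle&\ge R^{-2}\quad\text{on }F_j\text{ for all }j\ne1,\label{eq:flux}\\
\mathcal V(X):=\frac{N-4}{R^2}+\dv X-|X|^2&\ge\lambda .\label{eq:interior}
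\end{align}
Then $\cQ(g)\ge\lambda\int g^2d\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $V$ be the gradient of a Neumann eigenfunction with eigenvalue $\lambda_1$. On a compact domain with smooth corners, $V$ is in $H^1$, is tangent to the faces, and satisfies the Bochner--Reilly identity
\[
\lambda_1\int|V|^2=\int\big(|\nabla V|^2+\mathrm{Ric}(V,V)\big)+\int_{\partial M}\mathrm{II}(V,V);
\]
see \cite{MTV} and the proof of \cite[Proposition~V.2]{AS}. Here $\mathrm{Ric}=(N-3)/R^2$. By \eqref{eq:calc}, $\mathrm{II}=-1/(R^2|\nabla q_j|)$ on $F_j$.

Let $V_k=\langle V,\nabla q_k\rangle$ be the Cartesian components of $V$. From \eqref{eq:calc} and $\sum_k(q_k-1)\nabla q_k=0$,
\[
\sum_kV_k^2=|V|^2,\qquad\sum_k|\nabla V_k|^2=|\nabla V|^2+R^{-2}|V|^2 .
\]
The identity thus becomes $\lambda_1\sum_k\int V_k^2\,d\mu=\sum_k\cQ(V_k)$. Tangency means that $V_k$ vanishes on $F_k$. By permutation symmetry, the hypothesis applies to every $V_k$.

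(b) Expanding $\int|\nabla g+gX|^2d\mu\ge0$ and integrating by parts,
\[
\int|\nabla g|^2d\mu\ge\int(\dv X-|X|^2)g^2d\mu+\sum_{j\ne1}\int_{F_j}\langle X,\nabla q_j\rangle g^2d\mu_j .
\]
Insert this in the definition of $\cQ$.
\end{proof}

No condition is imposed on $X$ along $F_1$. This freedom is what allows the criterion to reach $\lmf$.

\subsection{Localisation in the empirical measure}

Let $\cP$ be the set of probability measures on $[0,\infty)$ with mean $1$ and second moment at most $\eps_0$. It is weakly compact. Its topology is generated by the maps $m\mapsto m(\phi)=\int\phi\,dm$ with $\phi\in C_c^\infty([0,\infty))$; these test functions need not vanish at $0$. For $q\in M$, the empirical measure $m_q=\frac1N\sum_j\delta_{q_j}$ belongs to $\cP$.

\begin{proposition}[local fields]\label{prop:fields}
Let $0<\lambda<\lmf$. Every $m\in\cP$ has a neighbourhood $\cO$, independent of $N$, with the following property. For large $N$ there is a Lipschitz field $X$ on $M$ satisfying \eqref{eq:flux} and \eqref{eq:interior} on $\{q:m_q\in\cO\}$.
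\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
We may shrink each $\cO$ so that it is defined by finitely many test functions, and then pass to a finite subcover $(\cO_l)$. Let $\phi_1,\dots,\phi_d$ be all the test functions involved. There are smooth functions $\chi_l$ of $(\avg{\phi_1},\dots,\avg{\phi_d})$, chosen independently of $N$, with $\sum_l\chi_l^2=1$ on $M$ and $\chi_l$ supported in $\{m_q\in\cO_l\}$.

Since $|\nabla\avg\phi|^2\le\avg{\phi'^2}/N$, we have $\sum_l|\nabla\chi_l|^2\le C/N$. Let $g$ vanish on $F_1$. The IMS localisation formula \cite{Simon} and Proposition~\ref{prop:criterion}(b) give
\[
\cQ(g)=\sum_l\cQ(\chi_lg)-\int\sum_l|\nabla\chi_l|^2g^2d\mu\ge\Big(\lambda-\frac CN\Big)\int g^2d\mu .
\]
Hence $\liminf\lambda_1\ge\lambda$ for every $\lambda<\lmf$. Together with \eqref{eq:upperfluid}, this proves the theorem.
\end{proof}

The rest of the section proves Proposition~\ref{prop:fields}. For a $C^1$ function $\psi$ with bounded derivative put
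\begin{gather*}
Y_\psi=\frac1N\sum_j\psi(q_j)\nabla q_j,\\
J_\psi=(\eps-1)\psi(0)+\avg{(x-\eps)\psi},\qquad
D_\psi=\avg{\psi'}-\frac{\avg{(x-1)\psi}}{\eps-1}.
\end{gather*}
By \eqref{eq:calc}, $\dv Y_\psi=\avg{\gamma\psi'}-(N-2)R^{-2}\avg{(x-1)\psi}$. Also $\avg{1-\gamma}=2/N$ and $|\avg{(x-1)\psi}|\le(\eps-1)\|\psi'\|_\infty$. Consequently
\begin{equation}\label{eq:Y}
|Y_\psi|^2\le\frac{\avg{\psi^2}}N,\qquad
|\dv Y_\psi-D_\psi|\le\frac{4\|\psi'\|_\infty}N,\qquad
\langle Y_\psi,\nabla q_j\rangle=\frac{J_\psi}{R^2}\ \text{ on }F_j .
\end{equation}
Let $J^0_\psi(m)$ and $D^0_\psi(m)$ be the same expressions with $\eps_0$ in place of $\eps$ and $m$ in place of $\avg\cdot$.

Integration by parts gives $\eta+2\beta=p(0)$ and $\eta+2\beta\eps_0=1$. Thus
\begin{equation}\label{eq:pident}
\eta+2\beta x=\frac{(x-1)-p(0)(x-\eps_0)}{\eps_0-1},\qquad
D^0_\psi(p)=-\frac{p(0)}{\eps_0-1}\,J^0_\psi(p).
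\end{equation}

\subsection{Atypical configurations}\label{sec:atypical}

Let $m_*=(1-1/\eps_0)\delta_0+\eps_0^{-1}\delta_{\eps_0}$. The next lemma is proved in Appendix~\ref{app:stein}.

\begin{lemma}\label{lem:stein}
If $m\in\cP\setminus\{p,m_*\}$, there is $\psi\in C_c^\infty([0,\infty))$ with $D^0_\psi(m)>0$ and $J^0_\psi(m)>0$.
\end{lemma}

\emph{The case $m\notin\{p,m_*\}$.} Take $X=\sqrt N\,Y_\psi$, with $\psi$ from the lemma. If $\cO$ is small and $N$ is large, then $D_\psi,J_\psi\ge c$ on $\{m_q\in\cO\}$. By \eqref{eq:Y}, the flux is at least $c\sqrt N/R^2$, and $\mathcal V(X)\ge c\sqrt N-C$. Both conditions hold.

\emph{The case $m=m_*$.} Take $\xi(x)=(x-\eps)x^2e^{-2x}$. Then $J_\xi=\avg{(x(x-\eps)e^{-x})^2}$, which is positive on $M$ because $N/\eps\notin\Z$. Moreover $|Y_\xi|^2+|\nabla J_\xi|^2\le CJ_\xi/N$. The field $X_0=Y_\xi/J_\xi$ has flux exactly $R^{-2}$ through every face, and
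\begin{equation}\label{eq:X0}
\Big|\dv X_0-\frac{D_\xi}{J_\xi}\Big|+|X_0|^2\le\frac C{NJ_\xi}.
\end{equation}
As $m_q\to m_*$ and $N\to\infty$, we have $J_\xi\to0$ and $D_\xi\to\eps_0e^{-2\eps_0}>0$. Hence $\mathcal V(X_0)\to+\infty$, and $X=X_0$ works on a small neighbourhood of $m_*$.

\subsection{\texorpdfstring{Typical configurations for $\eps_0<2$}{Typical configurations in the fluid phase}}

It remains to treat $m=p$. Write $t=q_1$. We use fields of the form
\begin{equation}\label{eq:tagged}
X=\psi(t)\nabla q_1+\alpha(t)X_0,\qquad\alpha(t)=1-(t-\eps)\psi(t),
\end{equation}
where $X_0$ has flux $R^{-2}$ through every face. On $F_j$ with $j\ne1$ we have $\langle\nabla q_1,\nabla q_j\rangle=(t-\eps)/R^2$. So \eqref{eq:flux} holds with equality, whatever $\psi$ is.

Suppose $\eps_0<2$, so that $\beta>0$. Let $He_\theta$ be the Hermite function of real order $\theta$. It solves $He_\theta''-zHe_\theta'+\theta He_\theta=0$, satisfies $He_\theta'=\theta He_{\theta-1}$, and is asymptotic to $z^\theta$ as $z\to+\infty$. The function
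\[
\varphi(x)=He_{\lambda/2\beta}\Big(\frac{\eta+2\beta x}{\sqrt{2\beta}}\Big)
\]
solves $-(p\varphi')'=\lambda p\varphi$.

We claim that $\varphi'$ has no zero $x_0\ge0$. If it had one, integration by parts would give $\int_{x_0}^\infty\varphi p=0$ and $\int_{x_0}^\infty\varphi'^2p=\lambda\int_{x_0}^\infty\varphi^2p$. The function $\varphi(\max(x,x_0))$ would then have variance at least $\int_{x_0}^\infty\varphi^2p$. Its quotient in \eqref{eq:lmf} would be at most $\lambda<\lmf$, which is impossible.

We can therefore take $\psi=-\varphi''/\varphi'$. Differentiating the equation for $\varphi$, and using the asymptotics of the Hermite functions, we find
\begin{equation}\label{eq:riccati}
2\beta+\psi'-\psi^2-(\eta+2\beta x)\psi=\lambda,\qquad(1+x)|\psi|+(1+x)^2|\psi'|\le C .
\end{equation}
In particular $\alpha$ and $\alpha'$ are bounded, and $(1-\gamma)(\psi'-\psi^2)=O(1/N)$.

Let $X_0$ be the field of Section~\ref{sec:atypical}, and let $\delta>0$. By \eqref{eq:pident} and \eqref{eq:X0}, if $m_q$ is close enough to $p$ and $N$ is large, then
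\[
|X_0|\le CN^{-1/2},\qquad\Big|\dv X_0+\frac{p(0)}{\eps_0-1}\Big|\le\delta .
\]
Since $\Delta q_1=-(N-2)(t-1)/R^2$, we obtain, uniformly in such $q$,
\begin{align*}
\mathcal V(X)&\ge\psi'-\psi^2+\frac{1-(t-1)\psi-p(0)\big(1-(t-\eps_0)\psi\big)}{\eps_0-1}-C\delta-o(1)\\
&=\lambda-C\delta-o(1).
\end{align*}
The equality follows from \eqref{eq:pident} and \eqref{eq:riccati}, and $C$ does not depend on $\delta$. Starting from a slightly larger $\lambda$ and taking $\delta$ small gives \eqref{eq:interior}.

\subsection{Typical configurations at the critical point}

Let $\eps_0=2$ and $m=p=e^{-x}$. We take $\psi\equiv-\frac12$ in \eqref{eq:tagged}, so that
\[
0\le\alpha=1+\frac{t-\eps}2\le\frac{t+1}2 .
\]
Now $\alpha$ is unbounded, and we need a more accurate field $X_0$. Put
\[
L=N^{1/4},\qquad\xi(x)=x^2-(x-L)_+^2,\qquad J=J_\xi,\qquad X_0=Y_\xi/J .
\]
The profile satisfies $0\le\xi\le\min(x^2,2Lx)$, $\xi'=2\min(x,L)$ and $x\xi'\le2\xi$.

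\emph{The neighbourhood.} Since $\avg{x(x-\eps)}=0$, we have $J=\avg{(x-\eps)(\xi-\eps x)}$. The function $\xi(x)/x$ is increasing and equals $x$ on $(0,L]$. So the averaged function is positive outside $\{0,\eps\}$, and it equals $x(x-\eps)^2$ on $[0,L]$. In particular $J>0$ on $M$.

Given $\delta>0$, we can choose $\cO$ so that, for large $N$ and $m_q\in\cO$,
\begin{equation}\label{eq:nbhd}
J\ge1,\qquad t^2\le\delta N .
\end{equation}
The first condition can be met because $\int x(x-2)^2e^{-x}dx=2$. For the second, take a test function $0\le\phi\le x^2$ with $p(\phi)>2-\delta$, and require $\avg\phi>2-\delta$. Since $\avg{x^2}\le2$, every coordinate outside the support of $\phi$ then has square at most $\delta N$. The constants below do not depend on $\delta$.

\emph{The field $X_0$.} We have $\avg\xi\le2$ and $\avg{x\xi}=J+\eps\avg\xi\le5J$, hence $\avg{\xi^2}\le10LJ$. Also $|((x-\eps)\xi)'|\le3\xi+4x$. It follows that $|Y_\xi|^2+|\nabla J|^2\le CLJ/N$. Since $D_\xi+J/(\eps-1)=\avg{\xi'-\xi}$, \eqref{eq:Y} gives
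\begin{equation}\label{eq:crit1}
|X_0|^2\le\frac{CL}{NJ},\qquad\dv X_0+\frac1{\eps-1}\ge\frac1J\Big(\avg{\xi'-\xi}-\frac{CL}N\Big).
\end{equation}
Next,
\[
\xi'-\xi=2x-x^2+(x-L)_+^2-2(x-L)_+\ge2x-x^2+\tfrac12(x-L)_+^2-2\cdot\one_{x>L}.
\]
Here $\avg{2x-x^2}=2-\eps\ge0$ and $\avg{\one_{x>L}}\le2/L^2$. Keeping only site $1$ in the average of $(x-L)_+^2$, we get
\begin{equation}\label{eq:crit2}
\avg{\xi'-\xi}\ge\frac{(t-L)_+^2}{2N}-\frac4{L^2}.
\end{equation}
Finally, by \eqref{eq:calc} and $\xi(t)\ge0$,
\begin{equation}\label{eq:crit3}
\langle\nabla q_1,X_0\rangle=\frac1{NJ}\Big(\xi(t)-\avg\xi-\frac{(t-1)\avg{(x-1)\xi}}{\eps-1}\Big)\ge-\frac{C(1+t)}N .
\end{equation}

\emph{The interior inequality.} Expanding $X=-\frac12\nabla q_1+\alpha X_0$ gives exactly
\begin{align*}
\mathcal V(X)={}&\frac12-\frac{\gamma(t)}4-\frac{t+3}{R^2}+\Big(\alpha+\frac12\Big)\langle\nabla q_1,X_0\rangle\\
&+\alpha\Big(\dv X_0+\frac1{\eps-1}-\alpha|X_0|^2\Big).
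\end{align*}
By \eqref{eq:nbhd} and \eqref{eq:crit3}, the first line is at least $\frac14-C\delta-o(1)$. By \eqref{eq:crit1} and \eqref{eq:crit2}, the second line is at least
\[
\frac\alpha{NJ}\Big(\frac{(t-L)_+^2}2-C(1+t)L\Big)-\frac{2(1+t)}{L^2}.
\]
The bracket is positive when $t\ge C'L$, for a suitable $C'$. When $t\le C'L$, the first term is at least $-CL^3/N=-CN^{-1/4}$. The last term is at least $-2\sqrt\delta-o(1)$. Hence $\mathcal V(X)\ge\frac14-C\sqrt\delta-o(1)$, which exceeds $\lambda$ for small $\delta$. This completes the proof of Proposition~\ref{prop:fields}.\qed

\section{\texorpdfstring{Equilibration within the chambers, $\eps>2$}{Equilibration within the chambers}}\label{sec:chamber}

Let $\Pi f$ be the function that equals, on each cell $A_i$, the mean of $f$ over that cell.

\begin{proposition}[chamber inequality]\label{prop:chamber}
Fix $\eps>2$. For large $N$ and all $f\in H^1(M)$,
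\[
\int_M(f-\Pi f)^2\,d\mu\le N^7\,\cE(f).
\]
\end{proposition}

We work in the first chart of Lemma~\ref{lem:charts}, with $n=N-1$, $r=r_1$ and $y=(y_1,\dots,y_n)$. A configuration $y$ is joined to an independent exponential sample $y'$ by replacing one coordinate at a time, while site $1$ absorbs the changes in energy.

After $k$ replacements, the new coordinates contribute fluctuations of order $\sqrt k$ to $r^2$. These change the weight $e^{-r}$ by a factor $e^{O(\sqrt k/r)}$. We will order the sites so that $r$ is at least of order $\sqrt k$ at that stage, whatever the starting point.

\subsection{Step 1: the endpoints and the order of the sites}

By the law of the iterated logarithm and Kolmogorov's maximal inequality, there is $C_0$ such that the set
\[
\cB'=\Big\{y':\ \Big|\sum_{j\le k}h(y'_j)\Big|\le C_0\sqrt{k\ln(k+1)},\ \ \Big|\sum_{j\le k}(y'_j-1)\Big|\le C_0\sqrt N\ \ \forall k\le n\Big\}
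\]
has $\PP(\cB')\ge3/4$ for every $N$. The paths end in $\cB'$. They start in the permutation-invariant set
\[
\cB=\{y:\ q\in A_1,\ q_1\ge K,\ |s-1|\le N^{-1/2}\},
\]
where $K\ge2\eps$ is a constant. On $\cB$, with constants independent of $K$,
\begin{equation}\label{eq:B}
|y|^2\le CN,\qquad|S-N|\le C\sqrt N,\qquad r\ge K/4,\qquad\max_jy_j\le r+2\eps .
\end{equation}
For $0\le k\le n$ define
\[
u_k^2=a^2N-\sum_{j>k}h(y_j).
\]
This depends only on $y_{>k}$. By \eqref{eq:rup}, $u_0^2\ge K^2/16-C$ on $\cB$. We fix $K$ so large that $u_0^2\ge K$ on $\cB$ and
\begin{equation}\label{eq:K}
K+\tfrac12a^2k-C_0\sqrt{k\ln(k+1)}\ge2\eps+1\qquad\text{for all }k\ge0 .
\end{equation}
Let $\cB_0$ be the set of $y\in\cB$ such that
\begin{equation}\label{eq:ordered}
u_k^2\ge K+\tfrac12a^2k,\qquad\Big|\sum_{j\le k}(y_j-1)\Big|\le C_1\sqrt N\qquad(0\le k\le n).
\end{equation}

\begin{lemma}[good orders]\label{lem:order}
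If $C_1$ is large enough, then for every $y\in\cB$ at least a fraction $1/(2n)$ of the permutations of the coordinates map $y$ into $\cB_0$.
\end{lemma}

The proof is in Appendix~\ref{app:order}.

\subsection{Step 2: the paths}

Let $f$ be smooth. Let $F(y)$ be $f$ written in the chart, and set $F=0$ where $r^2\le0$. For $y\in\cB_0$ and $y'\in\cB'$ put $z^k=(y'_{\le k},y_{>k})$, so that $z^0=y$ and $z^n=y'$. The $k$th segment of the path consists of the points
\[
z=(y'_{<k},\,x,\,y_{>k}),\qquad x\text{ between }y_k\text{ and }y'_k .
\]
At the vertices, \eqref{eq:K} and \eqref{eq:ordered} give
\[
a^2N-H(z^k)=u_k^2-\sum_{j\le k}h(y'_j)\ge2\eps+1,\qquad|S(z^k)-N|\le C\sqrt N .
\]
Since $H$ is convex and $S$ is linear, both bounds hold on the segments too. By \eqref{eq:rlow}, $r\ge1$ along the path, so the path stays in the chart. It may leave the cell $A_1$, which does no harm.

By the first line of \eqref{eq:r}, $r$ and $|z|$ are at most $C\sqrt N$ along the path. Hence $s=1+o(1)$ there. Lemma~\ref{lem:charts}(1) and \eqref{eq:speed} then give
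\begin{equation}\label{eq:partial}
|\partial_kF|^2\le\frac{CN}{r^2}|\nabla f|^2\le\frac{CN}r|\nabla f|^2 .
\end{equation}

Each segment has length at most $C\sqrt N$, and $\nu_1\le e^{-r}\PP$ on $\cB$. By Cauchy--Schwarz and Fubini,
\begin{equation}\label{eq:step}
\int_{\cB_0}\!\int_{\cB'}\big(F(z^k)-F(z^{k-1})\big)^2\,\PP(dy')\,\nu_1(dy)\le C\sqrt N\int|\partial_kF(z)|^2\,e^x\,W_k(z)\,\PP(dz).
\end{equation}
Here $W_k(z)$ is the weight of the paths whose $k$th segment passes through $z$:
\[
W_k(z)=\int e^{-r(y)}\,\one\{y\in\cB_0,\ y'\in\cB',\ x\text{ between }y_k\text{ and }y'_k\}\,\PP(dy_{\le k})\,\PP(dy'_{\ge k}).
\]

\subsection{Step 3: the congestion}

\begin{lemma}\label{lem:congestion}
Uniformly in $k$ and $z$, $W_k(z)\le C\sqrt N\,e^{C\sqrt{\ln N}}\,e^{-x-r(z)}$ wherever $W_k(z)>0$.
\end{lemma}

\begin{proof}
The point $z$ lies on some path, and it determines $u_k$. Put $\zeta(x)^2=u_k^2-h(x)$, so that $u_{k-1}=\zeta(y_k)$. By \eqref{eq:rup} and the definition of $\cB'$,
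\begin{equation}\label{eq:rz}
r(z)^2\le\zeta(x)^2+C\sqrt{k\ln N}.
\end{equation}
On the domain of integration, $x\le y'_k$ or $x\le y_k$. We bound the two contributions separately.

\emph{The part $x\le y'_k$.} Integration over $y'_{\ge k}$ gives at most $e^{-x}$. On $\cB_0$, \eqref{eq:rlow}, \eqref{eq:B} and \eqref{eq:ordered} show that
\[
r(y)^2\ge u_k^2-H(y_{\le k})-2\eps,\qquad\max_jy_j\le r(y)+2\eps,\qquad k\le2u_k^2/a^2 .
\]
Lemma~\ref{lem:tail} therefore bounds the integral over $y_{\le k}$ by $Ce^{-u_k}$. Since $h$ is bounded below and $u_k\ge c\sqrt k$, \eqref{eq:rz} gives $r(z)\le u_k+C\sqrt{\ln N}$. This part satisfies the claimed bound.

\emph{The part $x\le y_k$.} Fix a value of $y_k$ that occurs in the domain of integration; then $y_k\le C\sqrt N$. As above, Lemma~\ref{lem:tail} bounds the integral over $y_{<k}$ by $Ce^{-u_{k-1}}=Ce^{-\zeta(y_k)}$. Because $r(y)\ge y_k-2\eps$, that integral is also at most $Ce^{-(y_k-\eps)}$. Including the density $e^{-y_k}$, we obtain $Ce^{-\Psi(y_k)}$, where
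\[
\Psi(t)=t+\max\{\zeta(t),\,t-\eps\}.
\]
By concavity and \eqref{eq:ordered}, on $[0,y_k]$ we have
\[
\zeta^2\ge\min\{u_k^2-2\eps+2,\ u_{k-1}^2\}\ge ck .
\]
On this interval $\zeta'(t)=-(t-\eps)/\zeta(t)$, which is at least $-1$ wherever $\zeta(t)\ge t-\eps$. So $\Psi$ is nondecreasing there. Using \eqref{eq:rz} once more,
\[
\Psi(y_k)\ge\Psi(x)\ge x+\zeta(x)\ge x+r(z)-C\sqrt{\ln N}.
\]
Integration over $y_k$ contributes a factor $C\sqrt N$.
\end{proof}

\subsection{Step 4: summation}

By \eqref{eq:partial} and Lemma~\ref{lem:congestion}, the right side of \eqref{eq:step} is at most
\[
N^{2+o(1)}\int_{\{r^2>0\}}|\nabla f|^2\,\frac{e^{-r}}{2r}\,d\PP\le N^{2+o(1)}Z_1\cE(f).
\]
Cauchy--Schwarz over the $n$ segments yields
\[
\int_{\cB_0}\!\int_{\cB'}\big(F(y)-F(y')\big)^2\,\PP(dy')\,\nu_1(dy)\le N^{4+o(1)}Z_1\cE(f).
\]
Let $m$ be a median of $F$ under $\PP$. For each $y$, the set of $y'$ with $|F(y)-F(y')|\ge|F(y)-m|$ has probability at least $1/2$. It therefore meets $\cB'$ in a set of probability at least $1/4$, and
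\[
\int_{\cB_0}(F-m)^2\,d\nu_1\le N^{4+o(1)}Z_1\cE(f).
\]
Composing $f$ with a permutation of the sites $2,\dots,N$ changes neither $m$ nor $\cE(f)$. Averaging over these permutations and using Lemma~\ref{lem:order}, we may replace $\cB_0$ by $\cB$ at the cost of a factor $2n$.

Under $\nu_1/Z_1$, the event $|s-1|\le N^{-1/2}$ is independent of $q$ and has probability at least $1/2$. Hence
\[
\int_{A_1\cap\{q_1\ge K\}}(f-m)^2\,d\mu\le N^{5+o(1)}\cE(f).
\]
Lemma~\ref{lem:layer} with $g=f-m$ extends this bound to all of $A_1$. Replacing $m$ by the mean over $A_1$ only lowers the left side. Summing over the $N$ cells gives the constant $N^{6+o(1)}$, which proves Proposition~\ref{prop:chamber}.\qed

\section{\texorpdfstring{Completion of the lower bound, $\eps>2$}{Completion of the lower bound}}\label{sec:completion}

It remains to compare the means of $f$ over different cells.

\begin{proposition}[the necks]\label{prop:neck}
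Fix $\eps>2$, and let $m_i$ be the mean of $f$ over $A_i$. Uniformly in $f\in H^1(M)$,
\[
\frac1{N^2}\sum_{i<j}(m_i-m_j)^2\le\frac{1+o(1)}{\Lambda_N}\,\cE(f).
\]
\end{proposition}

\begin{proof}
\emph{The tubes.} Fix $B>0$ and put $\ell=N^{1/3}$. In the second chart let $\cT_{12}=[-\ell,\ell]\times\mathcal Y$, where
\[
\mathcal Y=\{y:\ r_2^2>0,\ |G_2|\le B,\ |S-N|\le N^{2/3},\ \max_jy_j\le N^{1/4}\}.
\]
Since $\ell^4/N^{3/2}\to0$, uniformly on $\cT_{12}$ we have
\[
w=w_0-\sqrt2\,G_2-\frac{\tau^2}{2w_0}+o(1),\qquad\partial_\tau w=o(1),\qquad s=1+o(1).
\]
Both $\tq_1$ and $\tq_2$ equal $(1+o(1))w_0/2$, so they are the two largest coordinates. The tubes $\cT_{ij}$, $i<j$, obtained by permuting the sites are therefore disjoint. The half $\tau>0$ of $\cT_{12}$ lies over $A_1$, and the half $\tau<0$ lies over $A_2$, up to null sets.

By Lemma~\ref{lem:charts}(2), on $\cT_{12}$,
\[
\frac{\nu_2}{Z_2}=(1+o(1))\,\Theta_N\,e^{\tau^2/2w_0}\,d\tau\,\omega(dy),\qquad\omega(dy)=e^{\sqrt2G_2-v}\,\one_{\mathcal Y}\,\PP(dy).
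\]
The total mass of $\omega$ converges to a number $\omega_B$, and $\omega_B\to1$ as $B\to\infty$.

\emph{One tube.} Let $f$ be smooth. Since $|\partial_\tau\tq|^2=\frac12+o(1)$, \eqref{eq:speed} gives $|\partial_\tau f|^2\le(\frac12+o(1))|\nabla f|^2$. By Cauchy--Schwarz and $\int_\R e^{-\tau^2/2w_0}d\tau=\sqrt{2\pi w_0}$, for $0\le\tau\le\ell$,
\[
|f(\tau,y)-f(-\tau,y)|^2\le(1+o(1))\sqrt{\frac{\pi w_0}2}\int_{-\ell}^\ell|\nabla f(\tau',y)|^2\,e^{\tau'^2/2w_0}\,d\tau' .
\]
Let $E_{ij}$ and $V_{ij}$ be the integrals of $|\nabla f|^2$ and $(f-\Pi f)^2$ over $\cT_{ij}$, with respect to $\nu_2/Z_2$. Take the norm of $L^2(d\tau\,\omega(dy))$ on $[\ell-1,\ell]\times\mathcal Y$ in
\[
m_1-m_2=\big(f(\tau,y)-f(-\tau,y)\big)-\big(f(\tau,y)-m_1\big)+\big(f(-\tau,y)-m_2\big).
\]
The result is
\[
(1-o(1))\sqrt{\omega_B\Theta_N}\,|m_1-m_2|\le\Big(\frac{\pi w_0}2\Big)^{1/4}E_{12}^{1/2}+2e^{-(\ell-1)^2/4w_0}\,V_{12}^{1/2}.
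\]

\emph{All tubes.} By disjointness, $\sum_{i<j}E_{ij}\le\cE(f)$. By disjointness and Proposition~\ref{prop:chamber}, $\sum_{i<j}V_{ij}\le N^7\cE(f)$. The exponential in the last display is at most $e^{-cN^{1/6}}$, which beats the factor $N^7$. Minkowski's inequality over the pairs now gives
\[
\omega_B\Theta_N\sum_{i<j}(m_i-m_j)^2\le(1+o(1))\sqrt{\frac{\pi w_0}2}\;\cE(f).
\]
Use \eqref{eq:Theta}, and let first $N$ and then $B$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
(i) By Propositions~\ref{prop:chamber} and~\ref{prop:neck},
\[
\Var_\mu f=\frac1{N^2}\sum_{i<j}(m_i-m_j)^2+\int(f-\Pi f)^2d\mu\le\Big(\frac{1+o(1)}{\Lambda_N}+N^7\Big)\cE(f).
\]
Since $N^7\Lambda_N\to0$, this gives $\lambda_1\ge(1-o(1))\Lambda_N$. Proposition~\ref{prop:upper} is the converse bound.

(ii) Let $\mathcal S$ be the space of mean-zero functions in the spectral subspace of $-\Delta_M$ for $[0,N^{-7})$. By (i), $\mathcal S\ne\{0\}$. A nonzero $f\in\mathcal S$ has $\cE(f)<N^{-7}\|f\|_2^2$, so $\Pi f\ne0$ by Proposition~\ref{prop:chamber}.

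Thus $\Pi$ embeds $\mathcal S$ into $\{(m_i)\in\R^N:\sum_im_i=0\}$, and it commutes with permutations of the sites. In particular $\mathcal S$ is finite dimensional, and $\lambda_1$ is an eigenvalue. The target space is an irreducible representation of the symmetric group, of dimension $N-1$. The eigenspace of $\lambda_1$ is invariant and nonzero, so it is mapped onto the target and equals $\mathcal S$.

(iii) Let $g=\one_{A_1}-1/N$, so that $N\|g\|_2^2=1-1/N$. By the proof of (ii), $g=\Pi u$ for an eigenfunction $u$ with eigenvalue $\lambda_1$. Proposition~\ref{prop:chamber} gives $\|u-g\|_2^2\le N^7\lambda_1\|u\|_2^2$, whence $\|u-g\|_2=o(\|g\|_2)$. The semigroup $P_t=e^{t\Delta_M/2}$ is a contraction. The probability in question is therefore
\[
N\langle\one_{A_1},P_t\one_{A_1}\rangle_{L^2(\mu)}=\frac1N+N\langle g,P_tg\rangle_{L^2(\mu)}=e^{-\lambda_1t/2}+o(1),
\]
uniformly in $t$.
\end{proof}

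\section*{Concluding summary}

At every fixed energy density, the relaxation time of the microcanonical Brownian motion is
\[
\teq=(1+o(1))\times\begin{cases}
2/\lmf(\eps),&1<\eps<2,\\
8,&\eps=2,\\
2\sqrt{\sqrt2\,\pi a}\;N^{-3/4}\,e^{(\sqrt2-1)a\sqrt N+c_*},&\eps>2 .
\end{cases}
\]
The time stays bounded up to and including the transition, so this dynamics has no critical slowing down. Above the transition, the position of the condensate is the only degree of freedom that needs more than polynomial time to relax.

Our estimates are not uniform as $\eps\downarrow2$, and they do not describe the crossover between the last two lines. The exponent $7$ in Theorem~\ref{thm:cond}(ii) has not been optimised. As in \cite{AS}, the results concern the Brownian motion, and their relation to the Hamiltonian flow of the DNLSE remains open.

\appendix

\section{The truncated bound (Lemma~\ref{lem:tail})}\label{app:tail}

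Let $Y\sim\mathrm{Exp}(1)$ and $L\ge1$. On $\{Y\le L\}$ we have $h(Y)/L\le Y+2\eps$. Since $\E h=0$,
\[
\big|\E[h;Y\le L]\big|=\big|\E[h;Y>L]\big|\le\E|Yh|/L .
\]
The inequality $e^z\le1+z+\frac12z^2e^{\max(z,0)}$ then gives
\begin{equation}\label{eq:mgf}
\E\big[e^{7h(Y)/8L};Y\le L\big]\le1+\frac{\E|Yh|+e^{2\eps}\,\E[h^2e^{7Y/8}]}{L^2}\le e^{C/L^2}.
\end{equation}
We may assume $x\le u$. Take $L=u-x/2+B$, so that $L\ge\max(1,u/2)$. On $\cG\cap\{r\le u-x\}$ all coordinates are at most $L$, and
\[
H\ge u^2-(u-x)^2-B=2x(L-B)-B .
\]
Since $x\le2L$, this implies $H/L\ge2x-4B-1$. By Markov's inequality and \eqref{eq:mgf}, the event has probability at most
\[
\exp\Big\{-\frac78(2x-4B-1)+\frac{Ck}{L^2}\Big\}.
\]
As $k/L^2\le4B$, the first bound follows. Integrating it against $e^xdx$ gives the second.\qed

\section{The two exceptional measures (Lemma~\ref{lem:stein})}\label{app:stein}

If the linear functionals $\psi\mapsto D^0_\psi(m)$ and $\psi\mapsto J^0_\psi(m)$ are independent, the required $\psi$ exists. If the second one vanishes identically, then $(x-\eps_0)m=-(\eps_0-1)\delta_0$, which forces $m=m_*$.

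In the remaining case, $D^0_\psi(m)=-\theta J^0_\psi(m)/(\eps_0-1)$ for some $\theta\in\R$ and all test functions $\psi$. This reads
\[
m(\psi'-U'\psi)=-\theta\psi(0),\qquad U'(x)=\frac{(x-1)-\theta(x-\eps_0)}{\eps_0-1},\quad U(0)=0 .
\]
With $\psi=e^U\phi$ it becomes $m(e^U\phi')=\theta\int_0^\infty\phi'\,dx$. Every test function is of the form $\phi'$, so $m=\theta e^{-U}dx$. Since $m$ is a probability measure and $U$ has degree at most two, this density decays at least exponentially.

Integration by parts now gives $m(xU')=1$. Because $m(x)=1$, this is equivalent to
\[
(1-\theta)\big(\eps_0-m(x^2)\big)=0 .
\]
If $\theta=1$, then $m=e^{-x}dx$, and $2=m(x^2)\le\eps_0\le2$. So $m(x^2)=\eps_0$ in every case, and $m=p$ by the uniqueness of $p$.\qed

\section{The order of the sites (Lemma~\ref{lem:order})}\label{app:order}

\emph{The mass.} Permute the coordinates of $y\in\cB$ uniformly at random. Let $T_k$ be the sum of the first $k$ of the numbers $y_j-S/n$. Then $\E T_k^2\le|y|^2$, and $T_k/(n-k)$ is a martingale. Apply Doob's inequality for $k\le n/2$, and again to the reversed order. This gives $\E\max_kT_k^2\le32|y|^2$.

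At least half of the orders therefore satisfy $\max_k|T_k|\le8|y|$. Since $T_n=0$, every cyclic shift of such an order satisfies $\max_k|T_k|\le16|y|$. By \eqref{eq:B}, all these shifts obey the second condition in \eqref{eq:ordered}, for a suitable $C_1$.

\emph{The energy.} We use the cycle lemma \cite{Spitzer}. The numbers $h(y_j)-H/n$ add up to zero. If an order is shifted cyclically so that it starts just after a minimum of their partial sums, all partial sums become nonnegative. Since $H=a^2N-u_0^2$, the shifted order satisfies
\[
u_k^2\ge u_0^2+\frac knH=\Big(1-\frac kn\Big)u_0^2+\frac kn\,a^2N\ge K+\frac{a^2k}2 .
\]
The last step uses $u_0^2\ge K$ and $a^2N\ge2K$.

So at least half of all orders have a cyclic shift that satisfies \eqref{eq:ordered}. Each order is a cyclic shift of $n$ orders, and the lemma follows.\qed

\end{document}
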